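\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Matching Rules for Hierarchical Tilings without Finite Local Complexity
and for Substitution Tilings with Arbitrary Tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vereshchagin proved that substitution tilings and hierarchical tilings form sofic families
whenever the substitution has finite local complexity (FLC), the tiles are shifts of finitely many plane
polygons, and the expansion is a homothety. We strengthen both halves of this theorem.

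For hierarchical tilings we remove the FLC assumption: they form a sofic family for \emph{every}
self-similar substitution on polytopes in $\R^d$, $d\ge2$, with or without rotations.
For substitution tilings we show that FLC alone suffices: the dimension is any $d\ge2$, the expansion is any
expanding linear map, and the tiles may be rotated, fractal or disconnected.
Two examples show that the first result fails for fractal tiles, and that the second one fails
without FLC even for rectangles.
\end{abstract}

\section{Introduction}

\subsection{Substitutions and Substitution Tilings}

Throughout, $d\ge 2$ and $G$ is a group of isometries of $\R^d$ that contains all shifts.
A \emph{copy} of an object is its image under an element of $G$. We also fix a linear map $Q$
with $QGQ^{-1}=G$, all of whose eigenvalues exceed $1$ in absolute value.

Let $P$ be a finite list of \emph{prototiles}, each being a nonempty compact set equal to the closure of its interior.
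A \emph{tile of the form} $\alpha\in P$ is a pair $(g,\alpha)$ with $g\in G$. We write it as $g\alpha$
and also treat it as a set of points. So a tile remembers its orientation, even if its shape is symmetric.
A \emph{patch} is a set of tiles with disjoint interiors, and a \emph{tiling} is a patch that covers $\R^d$.
Two tiles of a patch are \emph{neighbors} if they intersect. Every tile is its own neighbor.

A \emph{substitution} $\tau$ assigns to each $\alpha\in P$ a finite patch $\tau\alpha$ with union $Q\alpha$.
We put $\tau(g\alpha)=QgQ^{-1}\tau\alpha$ and apply $\tau$ to patches tile by tile.
For a tile $T$, the patch $\tau T$ is a \emph{macrotile}, its members are the \emph{children} of $T$,
and $T$ is their \emph{parent}. The patches $\tau^nT$ are the \emph{supertiles} of order $n$.
If $\tau\T'=\T$, then $\T'$ is a \emph{composition} of $\T$.
A \emph{hierarchy} is a sequence of tilings $\T_0,\T_1,\dots$ with $\tau\T_{n+1}=\T_n$; we call $\T_n$ its $n$th \emph{level}.
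A tiling is \emph{hierarchical} if it is the level $0$ of a hierarchy. It is a \emph{substitution tiling}
if every finite patch in it lies in a supertile.

To \emph{decorate} tiles is to write on each of them a letter of a finite alphabet.
A \emph{local rule} is a $G$-invariant set of decorated patches of bounded diameter, which are called \emph{illegal}.
A decorated tiling is \emph{proper} if it includes no illegal patch.
A family of tilings is \emph{sofic} if, for some alphabet and local rule, it consists exactly of the
proper tilings with their letters erased.

\begin{definition}
A substitution has \emph{finite local complexity} (FLC) if the pairs of neighbors occurring
in supertiles form finitely many $G$-orbits.
\end{definition}

For shifts of plane polygons and a homothety $Q$, these notions agree with those
of~\cite{ver}.\footnote{In~\cite{ver}, FLC means that supertiles have finitely many crowns, a crown being the set of
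tiles that contain a given vertex. This is equivalent: two neighboring polygons
share a vertex of one of them, and a crown consists of boundedly many mutual neighbors.}

\subsection{Mozes' Theorem}
Mozes~\cite{m} proved soficity for a wide class of rectangular substitutions on the square grid.
The fixed-point method~\cite{drs} gives another approach. With it, Callard, Guillon, Paviet Salomon and
Vanier~\cite{cgpv} recently treated sequences of rectangular substitutions on $\mathbb Z^d$,
allowing growing alphabets and local constraints on all levels. These results concern colorings of a lattice.

\subsection{The Goodman-Strauss and Fernique--Ollinger Theorems}
Radin~\cite{radin} found matching rules for the pinwheel tilings. Goodman-Strauss~\cite{gs} found them for
geometric substitutions in $\R^d$ that have hereditary edges and whose sibling tiles meet edge-to-edge.
(Some notions of enforcement by matching rules disregard exceptional tilings, see~\cite{gs2}. We always require
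equality of families.) Fernique and Ollinger~\cite{fo} proved soficity of the face-to-face hierarchical tilings of a
combinatorial substitution on polytopes, provided that it is ``connecting'' and ``consistent''.

\subsection{Vereshchagin's Theorem}
The closest earlier result is~\cite[Theorem 2]{ver}. Suppose that $d=2$, the prototiles are polygons, $G$ is the group of shifts,
$Q$ is a homothety, and $\tau$ has FLC. Then the substitution tilings and the hierarchical tilings both form sofic families.
The proof uses FLC to make all supertiles side-to-side and then transmits information through the sides.
Many polygonal substitutions do not have FLC; see~\cite{frank} for a survey.

\subsection{Our contribution}
A \emph{polytope} is a nonempty finite union of $d$-dimensional simplices. It need not be convex or connected.
We prove the following.
\begin{enumerate}
\item For every substitution with FLC, the family of substitution tilings is sofic.
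There is no further assumption on $d\ge2$, $G$, $Q$ or the tiles. If the prototiles are connected,
the family of hierarchical tilings is sofic too (Theorem~\ref{th-flc}).
\item For every substitution on polytopes, \emph{with or without FLC}, the family of hierarchical tilings is sofic,
provided that $Q$ is a similarity or $G$ is the group of shifts (Theorem~\ref{th-poly}).
\item There is a substitution on four rectangles whose substitution tilings do not form a sofic family.
There is also a substitution on one connected fractal tile for which neither family is sofic (Theorem~\ref{th-no}).
\end{enumerate}
Thus FLC is superfluous in one half of Vereshchagin's theorem and cannot be omitted from the other.

Both positive results follow from one construction (Theorem~\ref{th-main}). As in~\cite{m,gs,fo,ver},
information about high-level tiles travels along wires, and we show that a proper tiling has a proper composition.
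The difference is that our wires have no prescribed routes inside macrotiles. The routes are guessed, they may cross
any boundary, and the guess is verified level by level. Steering around sparse obstacles on every scale is
reminiscent of the islands of errors in~\cite{drs}. The views of Section~\ref{s-views} are borrowed from
distributed computing~\cite{yk}. Corners of polytopes are defined through Brion's formula~\cite{brion},
and the fractal example is a variant of a tile of Kenyon~\cite{kenyon}.

\section{The relationship between substitution and hierarchical tilings}

We begin with some facts about arbitrary tilings. A \emph{walk} of length $n$ is a sequence of tiles $t_0,\dots,t_n$
in which consecutive tiles are neighbors. The \emph{ball} $B(t,n)$ is the set of ends of walks of length at most $n$
starting at $t$. Distances between \emph{points} are always Euclidean.

Choose the unit of length so that all prototiles have diameter at most $1$. By comparing volumes, there is a
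nondecreasing integer function $\nu$, depending only on $P$, such that a set of diameter at most $x$ meets at most
$\nu(x)$ tiles of any patch. Note also that a nonempty open set covered by finitely many tiles
contains an interior point of one of them.

\begin{lemma}\label{l-basic}
Let $\T$ be a tiling.
(a) Any two tiles that meet a connected set $X$ of diameter at most $x$ are joined by a walk of length
less than $\nu(x)$ all of whose tiles meet $X$.
(b) The neighbors of $t\in\T$ cover an open set containing $t$. In any other tiling that includes
all of them, $t$ has no further neighbors.
\end{lemma}
\begin{proof}
(a) A finite cover of a connected set by nonempty relatively closed sets has a connected intersection graph.
(b) The union of the remaining tiles is closed and misses $t$; take its complement. A further neighbor would have interior points
in this open set, so it would overlap one of the old neighbors.
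\end{proof}

The members of the disjoint union of the patches $\tau\alpha$, $\alpha\in P$, are called \emph{types}.
Every child of a tile has a type, which tells its place in the macrotile. A tile together with its type determines its parent.
The next lemma and its proof are those of~\cite[Lemma 1]{ver}, in our setting.

\begin{lemma}\label{l-comp}
If $\T$ is a substitution tiling, then $\T=\tau\T'$ for some substitution tiling $\T'$.
\end{lemma}
\begin{proof}
Exhaust $\T$ by increasing finite patches $F_n$, and choose supertiles $\mathcal S_n$ with $F_n\subset\tau\mathcal S_n$.
This gives types to the tiles of $F_n$. There are finitely many types, so along a subsequence the type of
every tile stabilizes. Let $\T'$ be the set of parents determined by the limit types.
Every finite part of $\T'$ lies in some $\mathcal S_n$, so $\T'$ is a patch.
The patch $\tau\T'$ includes the tiling $\T$ and hence equals it.
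\end{proof}

The substitutions $\tau$ and $\tau^m$ have the same hierarchical tilings. For any $\lambda$ and
all large $m$ we have $|Q^mx|\ge\lambda|x|$ for all $x$. So we will be able to assume that the expansion is strong.

\section{Hierarchies that obey templates}

\begin{definition}
A \emph{system of links} is a union of finitely many $G$-orbits of patches, called \emph{links}, each consisting of two
distinct neighbors, such that for every link $\{T,S\}$ some child of $T$ and some child of $S$ form a link.

A \emph{template} is a finite patch, connected by links, in which every tile is given a type and one tile is chosen as
the \emph{center}. It must include the macrotile determined by the center and its type, and the tiles of that macrotile
must have the types they have in it.

A tiling whose tiles are given types \emph{obeys} a set $\K$ of templates if each of its tiles is the center of a copy of a
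template from $\K$ that is included in the tiling, with the same types.
A \emph{$\K$-hierarchy} is a hierarchy in which every $\T_n$, with the types induced by $\T_{n+1}$, obeys $\K$.
\end{definition}

A tiling that obeys $\K$ is partitioned into macrotiles by its types. Hence it has a composition that induces these types.
Neighbors that do not form a link are not restricted, and they may occur in infinitely many relative positions.

\begin{theorem}\label{th-main}
There is a number $\lambda$, depending only on $P$, with the following property. If $|Qx|\ge\lambda|x|$ for all $x$,
then for every system of links and every finite set $\K$ of templates, the levels $0$ of $\K$-hierarchies form a sofic family.
\end{theorem}

The proof occupies this section. We first draw wires in a given $\K$-hierarchy, then describe them by finitely many labels,
and then state the local rule and prove its correctness. Let $k$ bound the number of tiles in a template, and put
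\begin{gather*}
q=\nu(1)+1,\qquad b=2q+3,\qquad \lambda=4b+4,\qquad r=2\nu(3),\\
D=(r+1)\|Q\|,\qquad L=\nu(2bD),\qquad R=2L+k,\qquad N=(R+1)\nu(3).
\end{gather*}
Note that $D>4$ and $r\le R\le N$. In each $\tau\alpha$ call one type \emph{first}, and let $f(T)$ be the first child of $T$.

\subsection{Wires}\label{s-wires}

Fix a $\K$-hierarchy $\T_0,\T_1,\dots$. Tiles of different levels are regarded as different.
Choose a point $x_T$ in every tile $T$. Give every tile a \emph{color} $c(T)$ so that
\begin{itemize}
\item even and odd levels use disjoint sets of colors;
\item $|x_T-x_S|>bD+2R+3$ for distinct tiles $T,S$ of the same level and color.
\end{itemize}
The greedy algorithm does this with a finite set of colors that does not depend on the hierarchy.
The tiles of any ball of radius $R+1$ get distinct colors.

A point is \emph{$c$-free on level $j$} if it lies in none of the \emph{obstacles} $\{y:|y-x_T|<D\}$,
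where $T\in\T_j$ has color $c$. If $c$ is used on level $j+1$, then all points are $c$-free on level $j$.

\begin{lemma}\label{l-free}
Fix a level and a point $y$.
(a) For any set of at most $q$ colors, some point within $2qD$ of $y$ is free for all of them.
(b) Any two $c$-free points within $(2q+1)D$ of $y$ are joined by a curve of $c$-free points lying within $bD$ of $y$.
\end{lemma}
\begin{proof}
(a) On a ray from $y$ take the $q+1$ points at distances $0,2D,\dots,2qD$. No two of them lie in one obstacle.
No two lie in different obstacles of one color, as the centers of those are more than $bD$ apart.
So each color excludes at most one point.

(b) Take the segment between the points and replace each chord of an obstacle by an arc on its boundary sphere.
This is possible because $d\ge2$. Obstacles of one color have disjoint closures, so the arcs are $c$-free.
They lie within $2D$ of the segment.
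\end{proof}

For $A\in\T_n$ we define its \emph{wire} $W_j(A)\subset\T_j$ for $j=n,n-1,\dots,0$. Let $W_n(A)=\{A\}$. For $j<n$, a tile of $\T_j$
belongs to $W_j(A)$ if it contains a point that is $c(A)$-free on level $j$ and lies within $bD$ of $Qx_T$ for some $T\in W_{j+1}(A)$.

\begin{lemma}\label{l-sep}
Let $A\ne A'$ have the same color and levels at least $j$. Then no $t\in W_j(A)$ is a neighbor of any $t'\in W_j(A')$.
In particular, these wires are disjoint.
\end{lemma}
\begin{proof}
It suffices to show that $|x_t-x_{t'}|\ge D-1$, since $D-1>2$. We use downward induction on $j$, starting from the lower of the
two levels, say that of $A'$. There $t'=A'$. If $A$ has the same level, the inequality holds by the choice of colors.
Otherwise $t$ contains a point outside the obstacle around $x_{A'}$, and it holds again.
If the inequality holds on level $j+1$, then on level $j$
\[
|x_t-x_{t'}|\ge\lambda(D-1)-2(bD+1)\ge(2b+2)D-2bD-2\ge D-1.\qedhere
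\]
\end{proof}

Let $w(t)$ be the set of colors $c(A)$ of all the wires that contain $t$. It includes $c(t)$.
A \emph{$c$-walk} is a walk with $c\in w(t)$ for all its tiles $t$.

For $T\in\T_{j+1}$ and $c\in w(T)$, choose an \emph{heir} $h_c(T)\in\T_j$ that contains a point which is $c$-free on level $j$ and lies within $2qD$
of $Qx_T$. For $c=c(T)$ we can and do choose $h_c(T)=f(T)$.

The \emph{team} of a tile $A\in\T_n$, $n\ge1$, consists of $f(A)$ and all neighbors of $A$, including $A$. It has at most $q$ members.
The \emph{test} of $A$ is the pair
\[
\kappa(A)=\bigl(c(f(A)),\ \{c(S): S\text{ is a neighbor of }A\}\bigr).
\]
For each $j<n$ we choose a tile $z_j(A)\in\T_j$ that belongs to the wires of all members of the team.
We take $z_{n-1}(A)=f(A)$. Given $T=z_{j+1}(A)$, we let $z_j(A)$ contain a point within $2qD$ of $Qx_T$
that is free on level $j$ for all colors of the team. Such a point exists by Lemma~\ref{l-free}(a).
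We say that the tiles $z_j(A)$ \emph{carry} the test $\kappa(A)$.

\begin{lemma}\label{l-zone}
Let $T\in\T_{j+1}$, let $S$ be a neighbor of $T$, and put $Z=B(f(T),L)$.
\begin{enumerate}
\item[(a)] All children of all tiles of $B(T,r)$ lie in $Z$.
\item[(b)] A $c(S)$-walk in $Z$ joins $f(S)$ to $f(T)$.
\item[(c)] If $c\in w(T)\cap w(S)$, then a $c$-walk in $Z$ joins $h_c(T)$ to $h_c(S)$.
\item[(d)] Every test carried by $T$ is carried by some $z\in Z$ such that, for every color $c$ in the test,
a $c$-walk in $Z$ joins $z$ to $h_c(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l-basic}(a), $Z$ contains every tile of $\T_j$ that has a point within $bD$ of $Qx_T$.
The children in (a) lie within $(r+1)\|Q\|=D$ of $Qx_T$, which proves (a).

The segment from $x_{f(S)}$ to $x_{f(T)}$ is $c(S)$-free and lies within $D$ of both $Qx_S$ and $Qx_T$.
So the tiles that meet it belong to $W_j(S)\cap Z$, which proves (b).

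In (c) and (d), each of the two tiles to be joined contains a $c$-free point within $(2q+1)D$ of $Qx_T$; in (c) we use
$|Qx_S-Qx_T|\le D$. Join these points by the curve of Lemma~\ref{l-free}(b).
Let $A$ be the tile of color $c$ with $T\in W_{j+1}(A)$. All tiles that meet the curve belong to $W_j(A)\cap Z$,
and Lemma~\ref{l-basic}(a) gives the walk.
\end{proof}

\subsection{Labels and views}\label{s-views}

A \emph{model} is a $\K$-hierarchy together with any choices made as in Section~\ref{s-wires}.
The \emph{label} $\ell(t)$ of a tile of a model consists of
\begin{itemize}
\item its type, its color $c(t)$ and the color of its parent;
\item the set $w(t)$ and, unless $t$ has level $0$, the color of $h_c(t)$ for each $c\in w(t)$;
\item the set of tests carried by $t$.
\end{itemize}
There are finitely many labels. A \emph{labeled tiling} is an arbitrary tiling in which each tile $t$ is given a label $\ell(t)$
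that some tile of the same form has in some model. The type of $t$, $c(t)$, $w(t)$ and the tests of $t$ are then read from $\ell(t)$.

The \emph{record} $e(t,s)$ of an ordered pair of neighbors is its $G$-orbit if $\{t,s\}$ is a link, and the symbol $\bot$ otherwise.
There are finitely many records. If $e(t,s)\ne\bot$, then $t$ and $e(t,s)$ determine $s$.

\begin{lemma}\label{l-rec}
The record of distinct neighbors $T,S$ is determined by the set of triples
$(\text{type of }t,\ e(t,s),\ \text{type of }s)$, where $t\in\tau T$ and $s\in\tau S$ are neighbors.
\end{lemma}
\begin{proof}
If all these records are $\bot$, then $\{T,S\}$ is not a link, by the definition of a system of links.
A triple with any other record determines the orbit of $(t,s)$ and both types, and hence the orbit of $(T,S)$.
\end{proof}

The \emph{word} of a walk $t_0,\dots,t_n$ in a labeled tiling is
$\ell(t_0)\,e(t_0,t_1)\,\ell(t_1)\cdots\ell(t_n)$; we say that it has length $n$.
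The \emph{view} $V(t)$ is the set of words of all walks of length at most $N$ that start at $t$. There are finitely many views. We have
\begin{equation}\label{eq-view}
V(t)=\{\ell(t)\}\cup\{\ell(t)\,e(t,s)\,u:\ s\text{ is a neighbor of }t,\ u\in V(s)\text{ has length}<N\}.
\end{equation}
By induction on the length of words, $V$ is the only assignment of sets of words to tiles that satisfies~\eqref{eq-view}.

A view does not say explicitly which walks have a common end. To recover this information we use the simple connectedness of $\R^d$.
A \emph{move} replaces a subwalk of length at most $r$ by a walk of length at most $r$ with the same ends.

\begin{lemma}\label{l-moves}
In any tiling, two walks of length at most $R+1$ with the same ends are related by a sequence of moves
in which all walks have length at most $N$.
\end{lemma}
This lemma is proved in the Appendix.

\begin{lemma}[Chart Lemma]\label{l-chart}
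Let $\T$ be a labeled tiling in which the tiles of every ball of radius $r$ have distinct colors.
Suppose that $t\in\T$ and a tile $t^*$ of a model have the same view. Then there is a bijection
$\varphi:B(t,R)\to B(t^*,R)$ with $\varphi(t)=t^*$ such that $\varphi$ and $\varphi^{-1}$ preserve labels, neighbors and records.
We call $\varphi$ a \emph{chart} at $t$.
\end{lemma}
\begin{proof}
In both tilings the neighbors of a tile have distinct colors, so a walk is determined by its first tile and its word.
Equality of words therefore gives a bijection between the walks of length at most $N$ from $t$ and those from $t^*$.
We claim that two walks of length at most $R+1$ from $t$ have a common end if and only if the corresponding walks from $t^*$ do.

If the walks from $t$ have a common end, then the walks from $t^*$ end at tiles of $B(t^*,R+1)$ of the same color.
These tiles coincide.

For the converse, by Lemma~\ref{l-moves} it suffices to consider two walks $\gamma_1\beta\gamma_2$ and $\gamma_1\beta'\gamma_2$
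from $t^*$, of length at most $N$, that differ by one move. The walks in $\T$ corresponding to $\gamma_1\beta$ and $\gamma_1\beta'$
end at tiles that have the same color and lie in one ball of radius $r$. Hence they end at the same tile.
From there both walks read the word of $\gamma_2$, so they stay together.

Thus the correspondence of walks induces a bijection of their ends. Every ordered pair of neighbors in $B(t,R)$ or $B(t^*,R)$
is the last step of a walk of length at most $R+1$ from the center, so this bijection has the required properties.
\end{proof}

\subsection{The decoration and the local rule}

We decorate a tile $t$ with a label $\ell(t)$, as in a labeled tiling, and with a view $v(t,c)$ for every $c\in w(t)$.
The intention is that the wire of a tile transmits the view of that tile. The local rule requires the following of every tile $t$.
\begin{enumerate}
\item[R1:] $V(t)$ is the view of a tile of some model, and $v(t,c(t))=V(t)$.
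\item[R2:] The tiles of $B(t,r)$ have distinct colors.
\item[R3:] If $s$ is a neighbor of $t$ and $c\in w(t)\cap w(s)$, then $v(t,c)=v(s,c)$.
\item[R4:] For every test $\kappa$ carried by $t$, some model has a tile $A$ of positive level such that $\kappa(A)=\kappa$ and
$v(t,c(A'))=V(A')$ for all members $A'$ of the team of $A$.
\end{enumerate}
These conditions depend only on the decorated ball $B(t,N)$. Formally, we declare illegal every such ball, in any decorated tiling,
whose center violates them. By Lemma~\ref{l-basic}(b), this patch is the ball $B(t,N)$ in every tiling that includes it.
So the proper tilings are exactly those that satisfy R1--R4.

\subsection{Proof of the correctness of the construction}

\begin{prop}\label{p-easy}
The level $0$ of any $\K$-hierarchy has a proper decoration.
\end{prop}
\begin{proof}
Make the hierarchy a model and use its labels. For $t\in W_0(A)$ put $v(t,c(A))=V(A)$.
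By Lemma~\ref{l-sep} this is well defined and R3 holds. R1 holds because $t\in W_0(t)$, and R2 holds by the choice of colors.
R4 holds because $z_0(A)$ lies in the wires of all members of the team of $A$.
\end{proof}

\begin{prop}\label{p-hard}
Every proper tiling $\T$ obeys $\K$, and the composition $\T'$ that induces its types has a proper decoration.
\end{prop}
\begin{proof}
By R1, R2 and the Chart Lemma, there is a chart at every tile of $\T$.

\emph{Step 1: the composition.}
Let $\varphi$ be a chart at $t$ and let $s\in B(t,L)$. The tile $\varphi(s)$ is the center of a copy $K$ of a template,
and $K\subset B(t^*,L+k)$. The tiles $s$ and $\varphi(s)$ have the same type and hence the same form,
so $s=g\varphi(s)$ for some $g\in G$. Since $K$ is connected by links and records are preserved,
$\varphi^{-1}$ agrees with $g$ on all of $K$. So $\varphi^{-1}K$ is a copy of the same template, centered at $s$.
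Taking $s=t$, we see that $\T$ obeys $\K$, and $\T'$ is defined. We also see that, for all $s\in B(t,L)$, the chart maps the macrotile of $s$
onto the macrotile of $\varphi(s)$.

\emph{Step 2: charts on the next level.}
Let $T\in\T'$, let $t=f(T)$, and let $\varphi$ be any chart at $t$. Types are preserved, so $t^*=f(T^*)$, where $T^*$ is the parent of $t^*$.
By Step 1, $\varphi$ induces a bijection $\Phi$ from the parents of the tiles of $B(t,L)$ onto the parents of the tiles of $B(t^*,L)$.
Two tiles are neighbors exactly when some of their children are. So $\Phi$ and $\Phi^{-1}$ preserve neighbors and,
by Lemma~\ref{l-rec}, records.

We claim that $\Phi$ maps $B(T,r)$ onto $B(T^*,r)$. By Lemma~\ref{l-zone}(a), the range of $\Phi$ includes $B(T^*,r)$.
It remains to check that if $\Phi(S)\in B(T^*,r-1)$, then every neighbor $S'$ of $S$ is in the domain of $\Phi$.
Take neighboring children $s$ of $S$ and $s'$ of $S'$. By Lemma~\ref{l-zone}(a), $s\in B(t,L)$, so $\varphi(s')$ is defined.
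The parent of $\varphi(s')$ is a neighbor of $\Phi(S)$, so the same lemma gives $\varphi(s')\in B(t^*,L)$.
Hence $s'\in B(t,L)$, and the claim follows.

In particular, the labels of all children of $T$ name the same color of the parent. Denote it by $c'(T)$.
We have $c'(S)=c(\Phi S)$ for $S\in B(T,r)$, so these colors are distinct.

\emph{Step 3: labels on the next level.}
For $T\in\T'$ put
\[
U(T)=v(f(T),c'(T)),
\]
and let $\ell(T)$ be the common first letter of the words in the view $U(T)$.

Fix $T$ and let $t=f(T)$. Any chart shows that $t$ carries a test with first component $c(t)$, namely $\kappa(T^*)$.
Let $A$ be the tile that R4 provides for this test. By R4 and R1,
\[
V(f(A))=v(t,c(t))=V(t).
\]
So there is a chart at $t$ with $t^*=f(A)$. From now on we use this chart, so that $T^*=A$.
Let $S$ be a neighbor of $T$. Transfer the walk of Lemma~\ref{l-zone}(b) to $\T$ by $\varphi^{-1}$ and apply R3 along it. We get
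\begin{equation}\label{eq-U}
U(S)=v(f(S),c'(S))=v(t,c'(S))=v(t,c(\Phi S))=V(\Phi S),
\end{equation}
where the last equality is R4. Hence $\ell(S)=\ell(\Phi S)$. In particular $\ell(T)=\ell(T^*)$ and $c(T)=c'(T)$.
The tiles $T$ and $T^*$ have the same form, as their first children have the same type. So $\T'$ is a labeled tiling, and by Step 2 it satisfies R2.

The map $\Phi$ is a bijection between the neighbors of $T$ and those of $T^*$, and it preserves records.
Therefore~\eqref{eq-U} turns equation~\eqref{eq-view} for $V$ at $T^*$ into the same equation for $U$ at $T$.
This holds for every $T\in\T'$. By the uniqueness of the solution, $U(T)$ is the actual view $V(T)$ in $\T'$.
By~\eqref{eq-U}, it is the view of a tile of a model.

\emph{Step 4: the values $v(T,c)$.}
For $c\in w(T)$, let $h_c(T)$ be the tile of $B(f(T),L)$ whose color is the one that $\ell(T)$ names for the corresponding heir.
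The chart shows that there is exactly one such tile, namely $\varphi^{-1}h_c(T^*)$, and that $c\in w(h_c(T))$. Put
\[
v(T,c)=v(h_c(T),c).
\]
For $c=c(T)$ the heir is $f(T)$, so $v(T,c(T))=U(T)=V(T)$. This completes R1.

Let $S$ be a neighbor of $T$ and let $c\in w(T)\cap w(S)$. We have $h_c(S)\in B(t,2L)$. The tiles $\varphi h_c(S)$ and $h_c(\Phi S)$
lie in $B(t^*,2L)$ and have the same color, so they coincide. Thus $\varphi^{-1}$ takes the walk of Lemma~\ref{l-zone}(c)
to a $c$-walk from $h_c(T)$ to $h_c(S)$. By R3 for $\T$ we get $v(T,c)=v(S,c)$, which is R3 for $\T'$.

Finally, let $T$ carry a test $\kappa$. Then so does $T^*$. Transferring the tile and the walks of Lemma~\ref{l-zone}(d),
we find $z\in\T$ that carries $\kappa$ and has $v(z,c)=v(T,c)$ for all colors $c$ in $\kappa$.
So R4 for $T$ follows from R4 for $z$.
\end{proof}

Iterating Proposition~\ref{p-hard}, we see that every proper tiling is, after erasing the decoration, the level $0$ of a $\K$-hierarchy.
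With Proposition~\ref{p-easy}, this proves Theorem~\ref{th-main}.

\section{Under the FLC assumption}

\begin{theorem}\label{th-flc}
Let $\tau$ be any substitution with FLC. (a) The family of substitution tilings is sofic.
(b) If the prototiles are connected, then the family of hierarchical tilings is sofic.
\end{theorem}
\begin{proof}
Choose $m$ so that Theorem~\ref{th-main} applies to $\sigma=\tau^m$. As links take all pairs of distinct neighbors that occur in
$\tau$-supertiles. Neighbors have neighboring children, so by FLC this is a system of links for $\sigma$.

(a) Put $n=\nu(\|Q^m\|)$. Consider all balls $B(t,n)$ in the tilings $\sigma\mathcal S$, where $\mathcal S$ is a
$\tau$-substitution tiling, with center $t$ and with the types induced by $\mathcal S$.
Each of them lies in a $\tau$-supertile, so it is connected by links. It includes the $\sigma$-macrotile of $t$, by Lemma~\ref{l-basic}(a)
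applied to the convex hull of that macrotile. So these balls are templates. They have boundedly many tiles and hence form
finitely many orbits. Let $\K$ contain one template from each orbit.

By Lemma~\ref{l-comp}, every $\tau$-substitution tiling is the level $0$ of a $\K$-hierarchy.
Conversely, let $(\T_i)$ be a $\K$-hierarchy and let $F\subset\T_0$ be finite. By Lemma~\ref{l-basic}(b), there is $\varepsilon>0$
such that every template in $\K$ covers the $\varepsilon$-neighborhood of its center. For large $i$ the set $Q^{-mi}(\bigcup F)$
has diameter less than $\varepsilon$, so it is covered by a copy $K\subset\T_i$ of a template.
Then $\sigma^iK\subset\T_0$ covers $F$ and hence includes it. Since $K$ lies in a $\tau$-supertile, so does $\sigma^iK$.
Thus $\T_0$ is a substitution tiling, and (a) follows from Theorem~\ref{th-main}.

(b) The union of a $\sigma$-macrotile is connected, so the macrotile is connected by links. Let $\K$ consist of the macrotiles $\sigma\alpha$
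with all choices of the center. Then every $\sigma$-hierarchy is a $\K$-hierarchy.
\end{proof}

\begin{remark}
In (a), proper tilings have only finitely many decorated balls of radius $N$ up to $G$.
So the local rule can be given by a finite list of allowed patches.
\end{remark}

\section{Without the FLC assumption}

\begin{theorem}\label{th-poly}
Let the prototiles be polytopes, and let $Q$ be a similarity or $G$ be the group of shifts.
Then for every substitution $\tau$ the family of hierarchical tilings is sofic.
\end{theorem}

Now we cannot make every pair of neighbors a link, and we link tiles at common corners instead.
These links may fail to connect a macrotile; think of two rectangles forming the letter T. So we first cut the tiles
into pieces for which this does not happen.

\subsection{Corners}

For a simplex $X$ with vertices $p_0,\dots,p_d$ and generic $\xi\in\R^d$, we have the simplest case of Brion's formula~\cite{brion}:
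\begin{equation}\label{eq-brion}
\int_Xe^{\pair{\xi,x}}\,dx=d!\operatorname{vol}(X)\sum_{i=0}^d\frac{e^{\pair{\xi,p_i}}}{\prod_{j\ne i}\pair{\xi,p_i-p_j}}.
\end{equation}
Any polytope $X$ can be dissected into simplices. Hence
\[
\int_Xe^{\pair{\xi,x}}\,dx=\sum_p\rho_{X,p}(\xi)\,e^{\pair{\xi,p}},
\]
where the $\rho_{X,p}$ are rational functions, nonzero only for finitely many points $p$, all in $X$.
This representation is unique, because distinct exponentials are linearly independent over rational functions.
Call $p$ a \emph{corner} of $X$ if $\rho_{X,p}\ne0$. Every polytope has a corner, as the integral is positive.
For an invertible affine map $x\mapsto Mx+y$, a change of variables gives
\begin{equation}\label{eq-aff}
\rho_{MX+y,\,Mp+y}(\xi)=|\det M|\,\rho_{X,p}(M^{\mathsf T}\xi),
\end{equation}
so such maps take corners to corners.

If $X$ is dissected into polytopes $X_i$, then $\rho_{X,p}=\sum_i\rho_{X_i,p}$.
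Call the dissection \emph{loose} if no two pieces have a common corner. We obtain two facts.
\begin{enumerate}
\item[C1:] Every corner of $X$ is a corner of some piece.
\item[C2:] In a loose dissection, every corner of a piece is a corner of $X$. Hence the number of pieces is at most the number of corners of $X$.
\end{enumerate}

\begin{lemma}\label{l-chain}
Under the assumptions of Theorem~\ref{th-poly}, let $u_{n+1}\in\tau u_n$ and $u'_{n+1}\in\tau u'_n$ for all $n\ge0$,
and let $Q^np$ be a corner of both $u_n$ and $u'_n$. Then the pairs $(u_n,u'_n)$ lie in finitely many $G$-orbits.
\end{lemma}
For the group of shifts this is clear, since a prototile has finitely many corners. The case of a similarity is treated in the Appendix.

\subsection{Atoms}

We define dissections $\mathcal D_n(\alpha)$ of all prototiles, and hence of all tiles. Let $\mathcal D_0(\alpha)=\{\alpha\}$.
Given $\mathcal D_n$, use it to cut all tiles of $\tau\alpha$. Join two of the resulting pieces by an edge if they have a common corner.
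Take the union of the pieces in each connected component and apply $Q^{-1}$. This is $\mathcal D_{n+1}(\alpha)$. By C1 it is loose.

By induction, $\mathcal D_{n+1}$ refines $\mathcal D_n$. This is trivial for $n=0$. Suppose that $\mathcal D_n$ refines $\mathcal D_{n-1}$.
Then it dissects each $\mathcal D_{n-1}$-piece loosely, so by C2 a corner of a fine piece is a corner of the coarse piece containing it.
Thus fine pieces of $Q\alpha$ joined by an edge lie in coarse pieces that coincide or are joined by an edge. This is what we need.

By C2 the number of pieces is bounded, so the dissections stabilize. Call the pieces of the final dissections \emph{atoms}.
We regard the atoms of the prototiles as new prototiles, each of which remembers its origin.
So every atom determines its \emph{host}, the tile from which it was cut. Distinct atoms with the same host are \emph{mates}.
Let $\Delta$ denote the operation of cutting tiles into atoms. It is injective on patches.

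Since the dissections have stabilized, for every atom $u$ the set $Qu$ is the union of one of the components above.
Denote that component by $\tau'u$. Then $\tau'$ is a substitution on atoms, and
\[
\tau'\Delta=\Delta\tau.
\]
Every $\tau'$-macrotile is connected through common corners. By induction so is every $\tau'$-supertile,
since by C1 two atoms with a common corner $p$ have children with the common corner $Qp$.
We may therefore replace $\tau,\tau',Q$ by their $m$th powers, keeping the atoms, and assume that Theorem~\ref{th-main} applies to $\tau'$.

\subsection{Links and templates}

We use links of two kinds. First, take two distinct atoms $u_0,u'_0$ with a common corner $p$ in the macrotile of one of the new prototiles.
By C1 we can choose sequences of descendants $u_n,u'_n$ with the common corner $Q^np$. All copies of the pairs $\{u_n,u'_n\}$, $n\ge0$, are links.
By Lemma~\ref{l-chain}, applied to $\tau'$, they form finitely many orbits.

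Second, consider the finite directed graph whose vertices are the orbits of ordered pairs of mates.
Draw an arrow from the orbit of $(u,v)$ to that of $(u',v')$ whenever $u'\in\tau'u$ and $v'\in\tau'v$ are mates.
A pair of mates is \emph{persistent} if an infinite directed path starts at its orbit.
Persistent mates intersect: for every $n$ they both meet the image of one tile under $Q^{-n}$, so the distance between them is zero.
All persistent pairs are links.

A link of either kind has a pair of children that is a link of the same kind. So we have a system of links.

To form a template, take the $\tau'$-macrotile of a new prototile and choose its atom $u$ as the center.
Add, with arbitrary types, all atoms $v$ outside the macrotile for which $(u,v)$ is persistent.
The result is a patch, since it lies in $\Delta\tau H$, where $H$ is the host of the parent of $u$.
It is connected by links. Let $\K$ be the finite set of these templates.
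A $\tau'$-hierarchy is a $\K$-hierarchy if and only if every level that contains one atom of a persistent pair also contains the other.

\subsection{Proof of Theorem~\ref{th-poly}}

\begin{lemma}\label{l-hosts}
The $\K$-hierarchies are exactly the sequences $(\Delta\T_n)$, where $(\T_n)$ is a $\tau$-hierarchy.
\end{lemma}
\begin{proof}
Every such sequence is clearly a $\K$-hierarchy. Conversely, let $(\T'_n)$ be a $\K$-hierarchy, let $u_n\in\T'_n$,
and let $v_n$ be a mate of $u_n$. We show that $v_n\in\T'_n$.

For $j>n$ let $u_j\in\T'_j$ be the ancestor of $u_n$, and let $H_j$ be the host of $u_j$ for $j\ge n$. Then $H_j\in\tau H_{j+1}$,
so $\Delta H_j\subset\tau'\Delta H_{j+1}$. Hence we can successively find $v_{j+1}\in\Delta H_{j+1}$ with $v_j\in\tau'v_{j+1}$.
It suffices to show that $v_j\in\T'_j$ for some $j$. This is clear if $v_j=u_j$ for some $j$.
Otherwise all the pairs $(u_j,v_j)$ are pairs of mates, and there is an arrow from the orbit of $(u_{j+1},v_{j+1})$ to that of $(u_j,v_j)$.
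Some orbit occurs twice and therefore lies on a directed cycle. The corresponding pair $(u_j,v_j)$ is persistent, so $v_j\in\T'_j$.

Thus every atom of $\T'_n$ comes with all its mates. The hosts form a tiling $\T_n$ with $\Delta\T_n=\T'_n$.
Finally, $\Delta\tau\T_{n+1}=\tau'\T'_{n+1}=\Delta\T_n$, so $\tau\T_{n+1}=\T_n$.
\end{proof}

By Lemma~\ref{l-hosts} and Theorem~\ref{th-main}, there is a local rule for atoms such that $\T$ is $\tau$-hierarchical
if and only if $\Delta\T$ has a proper decoration. Decorate each original tile with the list of the letters of its atoms.
Declare a decorated patch illegal if it consists of the hosts of an illegal patch of atoms and gives those atoms the same letters.
Such patches have bounded diameter, and Theorem~\ref{th-poly} follows.

\section{Substitutions that have no matching rules}

In this section $d=2$, $G$ is the group of shifts, and $Qx=3x$.

\begin{theorem}\label{th-no}
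(a) There is a substitution on four rectangles whose family of substitution tilings is not sofic.
(b) There is a substitution on one connected prototile for which neither the family of substitution tilings
nor the family of hierarchical tilings is sofic.
\end{theorem}

A local rule may depend on the real offsets between tiles in an arbitrary way. The next lemma limits what it can learn from a single offset.

\begin{lemma}\label{l-slide}
Fix an alphabet and a local rule. Let $\mathcal A$ and $\mathcal B$ be patches in the left and the right half-plane,
both invariant under the shift by $(0,1)$. Put $\mathcal H_s=\mathcal A\cup(\mathcal B+(0,s))$.
Then $[0,1)$ splits into finitely many classes with the following property. If $s,s'$ are in one class, then a decorated part of $\mathcal H_s$ is illegal
if and only if the part of $\mathcal H_{s'}$ obtained from it by sliding the right half is illegal.
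\end{lemma}
\begin{proof}
Sliding does not affect the legality of a patch that lies in one half. Consider the pairs of nonempty decorated patches $F\subset\mathcal A$,
$F'\subset\mathcal B$ such that $F\cup(F'+(0,s))$ is illegal for some $s\in[0,1)$. Their diameters are bounded,
so up to common vertical integer shifts there are finitely many such pairs. Classify $s$ by the set of pairs that are illegal at offset $s$.
\end{proof}

Put $a=\sum_{i\ge1}3^{-i^2}$ and $s_n=3^na\bmod1$. The number $a$ is irrational and $0<a<1/2$, so all the numbers $\pm3^na$ are distinct modulo $1$.

We also use a standard observation. Suppose that $\tau\alpha$ has a tile $\alpha+p$ lying in the interior of $3\alpha$.
Then $T=\alpha-p/2$ satisfies $T\in\tau T$, and the origin is interior to $3T$. So the increasing union of the supertiles $\tau^nT$
is a substitution tiling. We denote it by $\T_\alpha$.

\begin{proof}[Proof of Theorem~\ref{th-no}(a)]
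All prototiles have width $1$. They are a black square $\beta$, a white square $\omega$, a rectangle $\eta$ of height $a$,
and a rectangle $\gamma$ of height $1+a$. Each of $\beta,\omega,\eta$ is replaced by a $3\times3$ array of its own copies.
The macrotile $\tau\gamma$ has three columns. From left to right, each read upwards, they are
\[
(\beta,\eta,\gamma,\gamma),\qquad(\eta,\omega,\gamma,\gamma),\qquad(\gamma,\gamma,\gamma).
\]
The lower $\gamma$ of the middle column is interior, so $\T_\gamma$ is defined.

A \emph{seam} is a vertical segment with only black squares along its left side and only white squares along its right side.
Among supertiles, only those of $\gamma$ have seams. There, every white square lies in a block $\tau^n\omega$ that comes from a child $\omega$ of
some $\gamma$. Hence every maximal seam comes from the contact of $\beta$ and $\omega$ in $\tau\gamma$.
For some $n$, it has length $3^n(1-a)$, and its white squares are raised by $s_n$ relative to the black ones. All $n$ occur in $\T_\gamma$.

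Let $\mathcal A$ and $\mathcal B$ be the black and the white unit grid in the two half-planes. No $\mathcal H_s$ is a substitution tiling,
because in supertiles the offset of a seam determines $n$ and so bounds its length.

Suppose that the family of substitution tilings is sofic. Some class of Lemma~\ref{l-slide} contains infinitely many $s_n$; let $s$ be one of them.
Take a proper decoration of $\T_\gamma$. Around the middle of the $n$th seam it gives a decoration without illegal patches
of a central part of $\mathcal H_{s_n}$, and these parts grow unboundedly with $n$. By sliding, arbitrarily large central parts of $\mathcal H_s$ have such decorations.
By compactness, $\mathcal H_s$ has a proper decoration. This is a contradiction.
\end{proof}

\begin{remark}
Without FLC one often adds to the family all limits of substitution tilings. The enlarged family is not sofic either.
Indeed, $\mathcal H_s$ can be such a limit only if $s$ is a limit point of the sequence $(s_n)$.
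These limit points are $0$ and powers of $1/3$, whereas the number $s$ in the proof is irrational.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-no}(b)]
Let $\chi(1)=1$ and $\chi(0)=\chi(2)=0$. The prototile is the compact set
\[
\alpha=\Bigl\{\Bigl(\sum_{i\ge1}x_i3^{-i},\ y+a\sum_{i\ge1}\chi(x_i)3^{-i}\Bigr):\ x_i\in\{0,1,2\},\ 0\le y\le1\Bigr\}.
\]
It includes the rectangle $[0,1]\times[a/2,1]$ and is a union of vertical segments that meet this rectangle. So it is connected.
The set $3\alpha$ is the union of the nine sets $\alpha+(i,\,j+a\chi(i))$, $i,j\in\{0,1,2\}$.
By iterating this equality we see that the interior of $\alpha$ is dense in $\alpha$. By comparing areas, the nine sets have disjoint interiors.
They form $\tau\alpha$. The middle one is interior to $3\alpha$, so $\T_\alpha$ is defined.

The supertile $\tau^n\alpha$ consists of columns numbered $0,\dots,3^n-1$. The column with ternary expansion $l=\sum l_i3^i$
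is raised by $a\sum\chi(l_i)3^i$. So the \emph{jump} at the line $x=l$, from column $l-1$ to column $l$, is $3^ia$ if the lowest nonzero digit of $l$
is $l_i=1$, and $-3^ia$ if it is $l_i=2$. The tiling $\T_\alpha$ consists of infinite columns, and its jumps are defined modulo $1$.

Suppose that $\T_\alpha$ has a proper decoration for some local rule. We construct a proper tiling that is not hierarchical.
By Lemma~\ref{l-comp}, this proves both claims.

Let the integer $\delta$ exceed the diameters of illegal patches. Consider a line with jump $3^ia$, where $3^i>\delta$.
By the formula above, the jumps at the $\delta$ nearest lines on each side depend neither on the line nor on $i$.
So the $2\delta$ columns around it form a shift of $\mathcal H_{s_i}$ for fixed patches $\mathcal A,\mathcal B$.
Choose $i<j$ with $3^i>\delta$ such that $s_i$ and $s_j$ are in one class of Lemma~\ref{l-slide}.

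In a supertile of order $j+1$ in $\T_\alpha$, the lines numbered $3^j$ and $3^j+3^i$ have jumps $3^ja$ and $3^ia$.
Slide the whole half-plane to the right of the second line vertically by $s_j-s_i$. The decorated tiling remains proper.
Now both lines have jump $3^ja$ modulo $1$. This jump does not occur in supertiles of order $j$, so no such supertile has columns on both sides of either line.
No such supertile fits between the lines, since its width $3^j$ exceeds $3^i$. Hence the new tiling is not hierarchical.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l-moves}]
Repeating a tile is a move. So we may assume that the walks $t_0,\dots,t_n$ and $t'_0,\dots,t'_n$ have the same length $n\le R+1$.
Choose points $y_i\in t_i$ and $y'_i\in t'_i$ with $y_0=y'_0$ and $y_n=y'_n$. For every $s\in[0,1]$, consecutive points of the sequence
$(1-s)y_i+sy'_i$ are at most $2$ apart. Let $s$ go from $0$ to $1$ in steps so small that no point travels more than $1$ per step.
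Within each step, advance the points with $0<i<n$ one at a time. Then consecutive points are always at most $3$ apart.

Throughout the process we keep a tile containing each point, and a connecting walk of length at most $\nu(3)$ between each two consecutive tiles.
Such walks exist by Lemma~\ref{l-basic}(a), applied to segments. Their concatenation has length at most $n\nu(3)\le N$.
We start with the tiles $t_i$ and the steps of the first walk. Advancing a point changes one tile and two adjacent connecting walks,
which is a move because $r=2\nu(3)$. In the last step we choose the tiles $t'_i$. Then $n$ further moves replace the connecting walks by single steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-chain} when $Q$ is a similarity]
Let $p$ be a corner of a polytope $X$. By~\eqref{eq-brion}, the denominator of $\rho_{X,p}$ in lowest terms is a product of linear forms $\pair{\xi,y}$.
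Let $E(X,p)$ be the finite set of the corresponding unit vectors $\pm y/|y|$. By~\eqref{eq-aff}, a similarity acts on $E(X,p)$ by its orthogonal part.

The set $E(X,p)$ spans $\R^d$. Indeed, suppose that $\zeta\ne0$ is orthogonal to it. Then for generic $\xi$ the function $s\mapsto\rho_{X,p}(\xi+s\zeta)$ is a polynomial.
It tends to $0$ as $s\to\infty$, because in every term of~\eqref{eq-brion} the vectors $p_i-p_j$, $j\ne i$, form a basis.
So $\rho_{X,p}=0$, a contradiction.

Now put $X_n=Q^{-n}u_n$. These polytopes decrease and have the corner $p$. Each is similar to a prototile,
so their solid angles at $p$ take finitely many values and are eventually constant.
A polytope has a positive solid angle at each of its points. Hence for large $n$ the polytope $X_{n+1}$ is the only piece of the dissection $Q^{-n-1}\tau u_n$ of $X_n$
that contains $p$. By additivity, $\rho_{X_n,p}$ is eventually constant, and so is $E(X_n,p)$.

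Write $u_n=g_n\alpha_n$, and let $O_n$ be the orthogonal part of the similarity $Q^{-n}g_n$.
For large $n$ it maps one of the finitely many spanning sets $E(\alpha,p')$, where $p'$ is a corner of a prototile $\alpha$, onto a fixed finite set.
So $O_n$ takes finitely many values. The same holds for the maps $O'_n$ defined from $u'_n=g'_n\alpha'_n$.
The isometry $g_n^{-1}g'_n$ has linear part $O_n^{-1}O'_n$ and sends a corner of $\alpha'_n$ to a corner of $\alpha_n$.
Hence it takes finitely many values. Together with $\alpha_n$ and $\alpha'_n$, it determines the orbit of $(u_n,u'_n)$.
\end{proof}

\end{document}
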